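\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Beyond ECH capacities, without ECH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\op}{\operatorname}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Hutchings found a combinatorial obstruction to symplectically embedding one
four-dimensional convex toric domain into another, which is often stronger than
ECH capacities. His proof relies on cobordism maps in embedded contact homology,
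and hence on Seiberg-Witten theory. We give a direct proof, by stretching the
neck for Gromov's curves in the projective plane. It uses no Floer theory and no
gluing. The main new ingredient is an elementary fact about polynomials
vanishing at widely spaced real points. The argument also shows that the
minimality hypothesis and the hyperbolic labels can be dropped from the
statement.
\end{abstract}

\section{Introduction}

\subsection{Some previous results}

Let $\mu(z)=(\pi|z_1|^2,\pi|z_2|^2)$ be the moment map of $\C^2$. A {\em convex
toric domain\/} is a set $X_\Omega=\mu^{-1}(\Omega)$, with the standard
symplectic form, where $\Omega$ is the region under the graph of a nonincreasing
concave function $[0,A]\to\R_{\ge0}$ which is positive at $0$. Ellipsoids and
polydisks are examples.

The main theorem of \cite{beyond} says that a symplectic embedding
$X_\Omega\to X_{\Omega'}$ forces the existence of certain factorizations of
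lattice paths. This ``Hutchings criterion'' recovers the theorem of Hind-Lisi
\cite{hl} on embeddings of the polydisk $P(2,1)$ into a ball, and gives many
other sharp obstructions which ECH capacities miss, see \cite{beyond,cn}.

The proof in \cite{beyond} has two halves. First, a holomorphic current is
produced from the cobordism map on embedded contact homology (ECH), which is
defined by Seiberg-Witten theory \cite{cc2}, together with the formula for the
ECH capacities of $X_{\Omega'}$. Second, this current is analyzed using a refined
index inequality for multiple covers, the partition conditions, and the $J_0$
index. By computing the ECH differential, Choi \cite{choi} removed a minimality
hypothesis from the theorem. The recent generalizations in \cite{coyne,mst} are
also based on the cobordism map.

The closest precedent for the present paper is the last remark of
\cite[\S5]{alt}. There Hutchings indicates that the first half can be replaced by
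neck stretching, applied to curves with point constraints supplied by his
elementary capacities. We adopt this scheme. It leaves a difficulty which that
remark does not discuss: the limiting curves may have repeated hyperbolic orbits,
which the criterion forbids. In \cite{beyond} these are absent by the definition
of the chain complex. We resolve this difficulty, and we replace the second half
by a short calculation involving only somewhere injective curves.

\subsection{Statement of the criterion}

A {\em direction\/} is a primitive vector $w=(w_1,w_2)\in\Z_{\ge0}^2$. It is
{\em slanted\/} if $w_1w_2\neq0$.

\begin{definition}
A {\em generator\/} is a monomial $\Lambda$ in commuting symbols $e_w$, one for
each direction, and $h_w$, one for each slanted direction. We denote their
exponents by $e(\Lambda,w)$ and $h(\Lambda,w)$, and the sum of these by
$m(\Lambda,w)$. Summing over $w$ defines $h(\Lambda)$ and $m(\Lambda)$. We call
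$\Lambda$ {\em elliptic\/} if $h(\Lambda)=0$.
\end{definition}

To each factor $e_w$ or $h_w$ we assign a {\em segment\/} with displacement
$(w_2,-w_1)$. In order of decreasing slope, these form a lattice path from
$(0,y(\Lambda))$ to $(x(\Lambda),0)$. Let $P(\Lambda)$ be the closed, possibly
degenerate, polygon between this path and the axes. Let $L(\Lambda)$ be the
number of its lattice points. Write $\sigma_\Omega(w)=\max_{p\in\Omega}w\cdot p$
and $\sigma_\Lambda=\sigma_{P(\Lambda)}$, and put
\begin{gather*}
I(\Lambda)=2(L(\Lambda)-1)-h(\Lambda),\qquad
c(\Lambda)=x(\Lambda)+y(\Lambda)+m(\Lambda),\\
A_\Omega(\Lambda)=\sum_w m(\Lambda,w)\,\sigma_\Omega(w).
\end{gather*}

\begin{theorem}
\label{thm:main}
Assume that the convex toric domain $X_\Omega$ symplectically embeds into the
convex toric domain $X_{\Omega'}$. Then for every elliptic generator $\Lambda'$,
there are a factorization $\Lambda'=\Lambda_1'\cdots\Lambda_n'$ and elliptic
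generators $\Lambda_1,\ldots,\Lambda_n$ such that:
\begin{description}
\item{(a)} $A_\Omega(\Lambda_i)\le A_{\Omega'}(\Lambda_i')$ and
$x(\Lambda_i)+y(\Lambda_i)\ge c(\Lambda_i')-1$ for each $i$.
\item{(b)} If $\Lambda_i$ and $\Lambda_j$ share a factor $e_w$, then
$\Lambda_i=\Lambda_j$ and $\Lambda_i'=\Lambda_j'$.
\item{(c)} $I(\prod_{i\in S}\Lambda_i)=I(\prod_{i\in S}\Lambda_i')$ for every
$S\subset\{1,\ldots,n\}$.
\end{description}
\end{theorem}

\begin{remark}
With $\Lambda=\Lambda_1\cdots\Lambda_n$, this contains
\cite[Thm.\ 1.19]{beyond}. In that paper, $e_w$ is written $e_{w_2,w_1}$, and a
``convex generator'' is a generator in which no $h_w$ is repeated. The relation
$\Lambda_i\le_{\Omega,\Omega'}\Lambda_i'$ required there consists of (c) for
$S=\{i\}$, and (a) with $h(\Lambda_i)/2$ subtracted from
$x(\Lambda_i)+y(\Lambda_i)$. That theorem assumes in addition that $\Lambda'$ is
``minimal'', and allows $\Lambda$ to be any convex generator.
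\end{remark}

\subsection{Idea of the proof}

We compactify a neighborhood of $X_{\Omega'}$ to a toric surface. If
$I(\Lambda')=2k$, then $\Lambda'$ determines a class of closed holomorphic curves
passing through any $k$ points. We put the points in the image of $X_\Omega$ and
stretch the neck along its perturbed boundary. Each outer component of the limit
gives a pair $(\Lambda_i,\Lambda_i')$, recording its ends and its intersections
with the divisor at infinity. The adjunction formula gives
$I(\prod_i\Lambda_i)\le2k$.

On the inside, we make the almost complex structure standard on a region which is
conformally very large. In the limit, the inner curve is then the zero set of a
polynomial. We arrange that the ends which may go to hyperbolic orbits correspond
to purely imaginary roots at infinity. For suitable {\em real\/} point
constraints, a count of lattice points then gives $I(\prod_i\Lambda_i)\ge2k$, and
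shows that in the case of equality all hyperbolic factors can be removed by
rounding corners. The theorem is read off from the resulting equalities.

Several ideas are borrowed, besides the scheme from \cite{alt}. Closed curves are
stretched in \cite{hl}, and nef classes on toric surfaces are used for embedding
obstructions in \cite{cw}. Our points are in the position that Mikhalkin
\cite{mik} uses for his lattice path count. Rounding corners, and comparing
polygons by positivity of intersections, come from \cite{t3}; see also
\cite{choi}. Versions of the index identities in \S\ref{sec:order} appear in
\cite{beyond,cn,coyne}.

No result of \cite{beyond} is used. We quote Gromov's existence theorem in
$\C P^2$, the usual Morse-Bott perturbation, and general facts about
transversality, compactness and intersections of holomorphic curves; these are
stated where they are needed. The combinatorics is in \S\ref{sec:comb}, the
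closed curves are found in \S\ref{sec:closed}, and the levels of the limit are
studied in \S\ref{sec:levels}. The theorem is proved in \S\ref{sec:proof}.

\section{Calculations with lattice paths}
\label{sec:comb}

\subsection{Comparing generators}
\label{sec:order}

The product of generators corresponds to the Minkowski sum of polygons, so
$\sigma_{\Lambda\Gamma}=\sigma_\Lambda+\sigma_\Gamma$. Define
\[
\langle\Lambda,\Gamma\rangle=\sum_wm(\Lambda,w)\,\sigma_\Gamma(w)
=\sum_{w,w'}m(\Lambda,w)\,m(\Gamma,w')\max(w_1w_2',w_2w_1').
\]
Since $\langle\Lambda,\Lambda\rangle$ is twice the area of $P(\Lambda)$, Pick's
formula gives
\begin{equation}
\label{eqn:pick}
I(\Lambda)=\langle\Lambda,\Lambda\rangle+c(\Lambda)-h(\Lambda),
\end{equation}
and therefore
\begin{equation}
\label{eqn:quad}
I\Big(\prod_i\Lambda_i\Big)
=\sum_iI(\Lambda_i)+2\sum_{i<j}\langle\Lambda_i,\Lambda_j\rangle.
\end{equation}
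Also, $A_\Omega(\Lambda)$ is twice the mixed area of $\Omega$ and $P(\Lambda)$,
so it is monotone under inclusion of polygons.

Fix a positive integer $N$. Call $\Lambda$ {\em short\/} if
$x(\Lambda)+y(\Lambda)<N$, and let $W$ be the set of slanted directions with
$w_1,w_2\le N$.

\begin{definition}
Write $\Gamma\preceq\Lambda$ if for each $w\in W$, either
$\sigma_\Gamma(w)<\sigma_\Lambda(w)$, or else
$\sigma_\Gamma(w)=\sigma_\Lambda(w)$ and $e(\Gamma,w)\le e(\Lambda,w)$.
\end{definition}

This relation is transitive and is preserved under products.

\begin{lemma}
\label{lem:order}
Suppose that $\Lambda$ is short and $\Gamma\preceq\Lambda$.
\begin{description}
\item{(a)} $P(\Gamma)\subset P(\Lambda)$ and $I(\Gamma)\le I(\Lambda)$.
\item{(b)} If $I(\Gamma)=I(\Lambda)$ and $\Gamma$ is elliptic, then
$x(\Gamma)=x(\Lambda)$ and $y(\Gamma)=y(\Lambda)$. Moreover, whenever
$e(\Lambda,w)>0$ we have $e(\Gamma,w)=e(\Lambda,w)$ and
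$\sigma_\Gamma(w)=\sigma_\Lambda(w)$.
\end{description}
\end{lemma}

\begin{proof}
Taking $w=(N,1)$ gives $Nx(\Gamma)\le Nx(\Lambda)+y(\Lambda)$, so
$x(\Gamma)\le x(\Lambda)$. Likewise $y(\Gamma)\le y(\Lambda)$. The slanted edges
of $P(\Lambda)$ have their normals in $W$, so $P(\Gamma)\subset P(\Lambda)$.

Let $b(w)$ count the segments of $\Lambda$ with normal $w$ which lie in
$P(\Gamma)$. If $b(w)>0$, then $\sigma_\Gamma(w)=\sigma_\Lambda(w)$ and
$b(w)=m(\Gamma,w)$. Hence
\begin{equation}
\label{eqn:bw}
b(w)\le e(\Lambda,w)+h(\Gamma,w)
\end{equation}
for all $w$; when $w$ is not slanted this is trivial. Summing, at least
$h(\Lambda)-h(\Gamma)$ segments of $\Lambda$ have an endpoint outside
$P(\Gamma)$. A lattice point is an endpoint of at most two segments, so
\[
h(\Lambda)-h(\Gamma)\le2(L(\Lambda)-L(\Gamma)).
\]
This proves (a). In case (b), equality holds in \eqref{eqn:bw}, so
$b(w)=e(\Lambda,w)$, which gives the last assertion. Furthermore, each lattice
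point of $P(\Lambda)\setminus P(\Gamma)$ is an endpoint of two segments, so both
ends of the path $\Lambda$ lie in $P(\Gamma)$.
\end{proof}

\subsection{Polynomials through real points}

Let $f=\sum_vc_v\zeta^v$ be a nonzero polynomial on $\C^2$. Let $P$ be the convex
hull of the rectangles $[0,v_1]\times[0,v_2]$ for which $c_v\neq0$. Given a
slanted direction $w$, let $u_0,\ldots,u_m$ be the lattice points, from left to
right, on the face of $P$ with outward normal $w$. Set
\[
f_w(t)=\sum_{j=0}^mc_{u_j}t^j,
\]
and note that $c_{u_0},c_{u_m}\neq0$. Define $\Lambda_f$ to be the generator with
polygon $P$ such that $h(\Lambda_f,w)$ is the number of roots of $f_w$ on the ray
$i\R_{>0}$, counted with multiplicity.

\begin{proposition}
\label{prop:poly}
Given $k,N\ge1$, there are points $p_1,\ldots,p_k\in\C^2$ with the following
property. If $f$ vanishes at these points and $\Lambda_f$ is short, then
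$I(\Lambda_f)\ge2k$, with equality only if $\Lambda_f$ is elliptic.
\end{proposition}

The inequality is what a dimension count predicts. It is the case of equality
which needs special points.

\begin{proof}
The function $\ell(v)=v_1-\sqrt2\,v_2$ is injective on $\Z^2$ and increases along
the path of any generator. We order lattice points by $\ell$. For an integer
$n\ge2$, consider the points
\[
p_r=(n^r,n^{-\sqrt2\,r}),\qquad r=1,\ldots,k,
\]
at which $\zeta^v=n^{r\ell(v)}$. Suppose that for each $n$ there is a
counterexample $f$, normalized so that $\max|c_v|=1$. After passing to a
subsequence, $\Lambda=\Lambda_f$ is independent of $n$, and
$\nu_v=\lim\log_n|c_v|\in[-\infty,0]$ exists for each lattice point
$v\in P(\Lambda)$.

{\em Step 1.\/} Consider the convex piecewise linear function
\[
\phi(r)=\max_v\,(\nu_v+r\ell(v)).
\]
Call $v$ {\em dominant\/} if $\ell(v)$ is a slope of $\phi$. A {\em gap\/} is the
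interval between two consecutive dominant points; gaps correspond to corners of
$\phi$. No single term of $f$ can outweigh the rest at $p_r$, so each of
$r=1,\ldots,k$ is a corner. Call these $k$ gaps {\em marked\/}. A {\em defect\/}
is a nondominant lattice point of $P(\Lambda)$ or an unmarked gap. The number of
defects is $s=L(\Lambda)-1-k$. Thus $I(\Lambda)=2k+2s-h(\Lambda)$, and since $f$
is a counterexample,
\begin{equation}
\label{eqn:counter}
h(\Lambda)\ge2s,\qquad h(\Lambda)>0.
\end{equation}

{\em Step 2.\/} We next make two estimates. Fix a compact interval of values of
$r$ with all corners of $\phi$ in its interior. Put
$b_v=\min_r(\phi(r)-r\ell(v))$ if $v$ is dominant or lies in a gap. Any other $v$
has $\nu_v=-\infty$, and we choose $b_v\in\R$ with $b_v+r\ell(v)<\phi(r)$ on our
interval. Then on this interval $b_v+r\ell(v)\le\phi(r)$ for all $v$, with
equality exactly when $\ell(v)$ is a subgradient of $\phi$ at $r$. The numbers
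$a_v=n^{-b_v}c_v$ satisfy $|a_v|\le n^{o(1)}$, and $|a_d|=n^{o(1)}$ for $d$
dominant. Let
\[
\delta=\max\{|\op{Im}(a_v/a_d)| : v\in P(\Lambda)\cap\Z^2,\ d\text{ dominant}\}.
\]
A quantity is {\em negligible\/} if it is $O(n^{-\epsilon}\delta)$ for some
$\epsilon>0$; in particular it then tends to zero. A nonzero quantity $z$ is
{\em nearly real\/} if $\op{Im}z/|z|$ is negligible. Products and quotients of
nearly real quantities are nearly real.

If the gap from $d$ to $d'$ is marked by $r$, we divide the equation $f(p_r)=0$
by $a_dn^{\phi(r)}$ and take imaginary parts to find that
\begin{equation}
\label{eqn:gap}
\sum_{d<v\le d'}\op{Im}(a_v/a_d)\quad\text{is negligible.}
\end{equation}
So if this gap contains no nondominant point, then $c_{d'}/c_d$ is nearly real.

Now take a slanted edge $u_0,\ldots,u_m$ with normal $w$. List the roots
$t_1,\ldots,t_m$ of $f_w$ by increasing modulus, and attach $t_j$ to the segment
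$u_{j-1}u_j$. Put
\[
\Phi(u_j)=c_{u_m}\prod_{l>j}(-t_l),\qquad\text{so that}\quad
t_j=-\Phi(u_{j-1})/\Phi(u_j).
\]
At either end $v$ of the edge, $\Phi(v)=c_v$, so adjacent edges give the same
value. We claim that
\begin{equation}
\label{eqn:edge}
\Phi(d)/c_d\quad\text{is nearly real if $d=u_j$ is dominant.}
\end{equation}
Choose $r$ in our interval with $\phi'(r)=\ell(d)$. On the circle
$t=n^{r\ell(u_1-u_0)}e^{i\theta}$ we have
\[
\frac{f_w(t)}{c_dt^j}
=1+\sum_{l\neq j}n^{-\epsilon_l}\frac{a_{u_l}}{a_d}e^{i(l-j)\theta},
\qquad\epsilon_l>0.
\]
The sum tends to zero, so this circle separates $t_1,\ldots,t_j$ from the other
roots. Since
$f_w(t)=\Phi(d)t^j\prod_{l\le j}(1-t_l/t)\prod_{l>j}(1-t/t_l)$, the mean over
$\theta$ of the logarithm of the right side is a logarithm of $\Phi(d)/c_d$.
Replacing each $a_{u_l}/a_d$ by its real part changes this mean negligibly, and
makes it real by the symmetry $\theta\mapsto-\theta$. This proves
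\eqref{eqn:edge}.

{\em Step 3.\/} Call a segment {\em imaginary\/} if it has a root on $i\R_{>0}$
attached to it. There are $h(\Lambda)$ of these, and we may assume that they do
not depend on $n$. Cut the path $\Lambda$ into {\em arcs\/} at the dominant
points on it. Each defect belongs to exactly one arc, namely the arc whose range
of $\ell$ contains it.

An arc with no defects is a single segment $dd'$ with dominant ends, and
$c_d/c_{d'}$ is nearly real by \eqref{eqn:gap}. By \eqref{eqn:edge}, this segment
is not imaginary. An arc with $j\ge1$ defects has at most $j+1\le2j$ segments,
because its interior lattice points are defects. Comparing with
\eqref{eqn:counter}, we conclude that every arc with a defect consists of two
imaginary segments $dq$ and $qd'$, and that $q$ is its only defect. At least one
such arc exists.

{\em Step 4.\/} In particular, all gaps are marked. For an arc $dqd'$ as above,
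$\Phi(d)/\Phi(d')$ is a product of two imaginary numbers, so $c_d/c_{d'}$ is
nearly real by \eqref{eqn:edge}. Only one gap between $d$ and $d'$ contains a
nondominant point, so the ratio of coefficients across that gap is nearly real
too. Hence $\op{Im}(a_v/a_d)$ is negligible for all dominant $v$ and $d$. By
\eqref{eqn:gap}, the same holds for each nondominant $v$, first when $d$ is the
left end of its gap, and then for all dominant $d$.

Thus $\delta$ is itself negligible, which means that $\delta=0$ for large $n$. So
$f$ is a constant multiple of a real polynomial. Take an arc $dqd'$, and the edge
containing $dq$, with normal $w$. By Step 2, the roots attached to the segments
common to this arc and this edge are all of the roots of $f_w$ in some annulus
centered at $0$. They are therefore invariant under conjugation. But they lie on
$i\R_{>0}$, a contradiction.
\end{proof}

\section{Closed curves in toric surfaces}
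\label{sec:closed}

Let $\Delta$ be a Delzant polygon bounded by the two axes and by ``outer'' edges.
Assume that the outward normals of the outer edges form a set $W'$ of directions
containing $(1,0)$, $(1,1)$ and $(0,1)$. Let $(M,\omega)$ be the corresponding
toric surface, and let $D=\bigcup_{w\in W'}D_w$ be the union of the spheres over
the outer edges. Then $M\setminus D$ is symplectomorphic to
$\op{int}(X_\Delta)$ and biholomorphic to $\C^2$, and the $D_w$ form a basis of
$H_2(M)$.

If $\Lambda$ is an elliptic generator with directions in $W'$, let
$[\Lambda]=\sum_{w\in W'}\sigma_\Lambda(w)[D_w]$. Standard toric geometry
\cite{fulton} gives
\begin{equation}
\label{eqn:toric}
\begin{aligned}
{}[\Lambda]\cdot D_w&=m(\Lambda,w),&\qquad
[\Lambda]\cdot[\Gamma]&=\langle\Lambda,\Gamma\rangle,\\
c_1([\Lambda])&=c(\Lambda),& \omega([\Lambda])&=A_\Delta(\Lambda).
\end{aligned}
\end{equation}

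A {\em current\/} is a finite sum of irreducible somewhere injective holomorphic
curves, with repetitions allowed. We use two classical facts.
\begin{itemize}
\item For a fixed compatible $J$ on a closed symplectic four-manifold, a sequence
of currents in one homology class has a subsequence converging, weakly and as
sets, to a current in that class \cite[Prop.\ 3.3]{taubes}.
\item For any $J$ compatible with the Fubini-Study form on $\C P^2$, there is a
current of degree $d$ through any $d(d+3)/2$ points. For generic points this is
due to Gromov \cite[\S0.2.B]{gromov}, and the general case follows by
compactness.
\end{itemize}

\begin{proposition}
\label{prop:closed}
Let $J$ be $\omega$-compatible on $M$ and equal to the toric complex structure
near $D$. Let $\Lambda'$ be elliptic with directions in $W'$, and write
$I(\Lambda')=2k$. Then any $k$ points of $M\setminus D$ lie on a $J$-holomorphic
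current in the class $[\Lambda']$. The number and the genera of its components
not contained in $D$ are bounded independently of $J$.
\end{proposition}

\begin{proof}
The fan of $M$ refines that of $\C P^2$. So there are toric blowdowns
$M=M_l\to\cdots\to M_0=\C P^2$ which contract only components of $D$, and $J$
descends to each $M_i$. It is compatible with a symplectic form there. Indeed, on
$M\setminus D=\C^2$, let $\rho$ and $\rho_i$ be invariant potentials for $\omega$
and for a toric K\"ahler form on $M_i$. Both are comparable to $\log|\zeta|$ at
infinity. For $K'\gg K\gg0$, a regularized maximum of $\rho$ and $K\rho_i-K'$
defines a K\"ahler form on $M_i$ which equals $\omega$ wherever $J$ is not
standard. On $M_0$, Moser's argument identifies it with a multiple of the
Fubini-Study form.

Put $k(B)=(B\cdot B+c_1(B))/2$. Then $k([\Lambda'])=k$ by \eqref{eqn:pick} and
\eqref{eqn:toric}. Write $[\Lambda']=dH-\sum m_iE_i$, where $H$ and $E_i$ are the
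total transforms of the line at infinity and of the exceptional curves. These are
nonnegative combinations of the $D_w$, so $d,m_i\ge0$. Let $B_i$ be the image of
$[\Lambda']$ in $H_2(M_i)$. We show by induction that $B_i$ is represented by a
current through any $k(B_i)$ points of $\C^2$. For $i=0$ this is Gromov's
theorem.

We have $k(B_{i-1})=k(B_i)+m_i(m_i+1)/2$. In toric coordinates centered at the
point to be blown up, put the extra points at $(\eta(a+1),\eta(b+1))$, where
$a,b\ge0$ are integers with $a+b<m_i$. Let $\eta\to0$ and take a limiting
current. Near the origin, the currents have convergent holomorphic defining
functions, namely Weierstrass polynomials in suitable linear coordinates. Their
divided differences of total order less than $m_i$ on the grid vanish, so the
limit has multiplicity at least $m_i$ at the origin. Its total transform, minus
$m_i$ times the exceptional curve, is the required current in $M_i$.

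Finally, the components not in $D$ project to somewhere injective curves in
$\C P^2$ of total degree at most $d$. This bounds their number, and by adjunction
their genera.
\end{proof}

\section{Curves with ends on a convex toric domain}
\label{sec:levels}

Fix $\Omega$, a number $\epsilon\in(0,1/2)$, and an action bound $E>0$. Choose
$N$ so that every generator with $A_\Omega(\Lambda)\le2E$ is short.

\subsection{The perturbed boundary}
\label{sec:perturb}

Choose a convex toric domain $X_{\Omega_0}$ with
$(1-\epsilon/2)\Omega\subset\Omega_0\subset(1-\epsilon/4)\Omega$. We take the
outer boundary of $\Omega_0$ to be smooth with positive curvature, and with
normals running from $(1,\eta)$ to $(\eta,1)$ for a small irrational
$\eta\in(0,1/N)$. Let $H_0$ be the function of $\mu$, homogeneous of degree one,
with $X_{\Omega_0}=\{H_0\le1\}$. We use the standard Liouville form $\lambda$ on
$\C^2$. The simple Reeb orbits on $\{H_0=1\}$ are the circles
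$e_{(1,0)}\subset\{z_2=0\}$ and $e_{(0,1)}\subset\{z_1=0\}$, which have rotation
angle $\eta$, together with a torus of orbits for each slanted normal direction
$w$. An orbit with direction $w$ has action $\sigma_{\Omega_0}(w)$, and is an
orbit of the circle action $S^1_w$ generated by $w\cdot\mu$.

Off the axes, the quotient of $\C^2$ by $S^1_w$ has coordinates
\[
r=\mu_1+\mu_2,\qquad\kappa=\mu_1/r,\qquad
\psi_w=\arg(iz_1^{w_2}z_2^{-w_1}).
\]
The torus with direction $w\in W$ lies at a value $\kappa=\kappa_w$, which
increases with $w_1/w_2$. Choose cutoff functions $\chi_w(\kappa)$ with disjoint
supports in $(0,1)$, equal to $1$ near $\kappa_w$. For small $\delta>0$, set
\[
X=\Big\{H_0\cdot\Big(1-\delta\sum_{w\in W}\chi_w(\kappa)\cos\psi_w\Big)\le1\Big\}
\subset X_\Omega,\qquad Y=\partial X.
\]
This is the usual Morse-Bott perturbation \cite[\S2.2]{bourgeois}. The torus with
direction $w\in W$ leaves an elliptic orbit $e_w$ at $\psi_w=0$, with small
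positive rotation angle, and a positive hyperbolic orbit $h_w$ at $\psi_w=\pi$.
No other simple orbits of action at most $E$ appear. Near $e_w$, the hypersurface
$Y$ is $S^1_w$-invariant, and $w\cdot\mu|_Y$ has a Morse-Bott maximum along
$e_w$.

We regard a collection of these orbits with multiplicities as a generator
$\Lambda$. Its total action satisfies
\begin{equation}
\label{eqn:action}
\A(\Lambda)\ge(1-\epsilon)A_\Omega(\Lambda).
\end{equation}
By the choice of $N$, any collection of Reeb orbits with total action at most $E$
is a short generator. Let $\tau$ be the framing of $e_w$ and $h_w$ which is
invariant under $S^1_w$. The covers of degree $q\le N$ are nondegenerate, with
Conley-Zehnder indices
\begin{equation}
\label{eqn:CZ}
CZ_\tau(e_w^q)=1,\qquad CZ_\tau(h_w^q)=0.
\end{equation}
Two orbits with directions $w$ and $w'$ are torus knots, or core circles, with
linking number $\max(w_1w_2',w_2w_1')$. This also holds for an orbit and its
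$\tau$-pushoff. The frame of $\C^2$ given by the Reeb field and $\tau$ has
determinant of winding number $w_1+w_2$. Hence surfaces in $X$ bounded by
$\Lambda$ and $\Gamma$ have relative intersection number
$\langle\Lambda,\Gamma\rangle$, and the first has relative Chern number
$x(\Lambda)+y(\Lambda)$.

Identify $\C^2\setminus\{0\}$ with $\R\times Y$ by the Liouville flow. Fix an
$\R$-invariant compatible almost complex structure $J_Y$ which preserves
$\xi=\ker\lambda|_Y$, takes $\partial_s$ to the Reeb field, and is
$S^1_w$-invariant near $\R\times e_w$ for each $w\in W$. It need not be generic.

Suppose now that $X$ is symplectically embedded in $M\setminus D$, with $M$ as in
\S\ref{sec:closed}. We consider finite energy holomorphic curves in three
manifolds: the {\em inside\/} $\C^2=X\cup([0,\infty)\times Y)$, the {\em neck\/}
$\R\times Y$, and the {\em outside\/}
$((-\infty,0]\times Y)\cup(M\setminus\op{int}X)$. All almost complex structures
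equal $J_Y$ on the ends and the toric structure near $D$. All ends of curves are
at orbits as in \eqref{eqn:CZ}.

A curve $C$ with no component in $D$ has two generators $\Lambda_\pm(C)$. These
record its positive and negative ends, except that on the outside we put
\[
\Lambda_+(C)=\prod_{w\in W'}e_w^{C\cdot D_w}.
\]
In that case, \eqref{eqn:toric} shows that capping off $C$ in $X$ gives the class
$[\Lambda_+(C)]$. In all three cases the relative intersection number is
therefore
\[
Q(C,C')=\langle\Lambda_+(C),\Lambda_+(C')\rangle
-\langle\Lambda_-(C),\Lambda_-(C')\rangle.
\]

\subsection{Review of intersection theory}

Let $C$ and $C'$ be distinct, irreducible and somewhere injective. Their ends
determine braids around the Reeb orbits. Let $\op{lk}_\pm$ be the total linking
number, in the framing $\tau$, of the braids of $C$ with those of $C'$ at the
positive and negative ends. Then
\[
Q(C,C')=\#(C\cap C')-\op{lk}_++\op{lk}_-,
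\]
where each intersection counts positively. Suppose that $C$ is on the outside,
with relative Chern number $c_\tau(C)$, and that its braids have total writhe
$\op{wr}(C)$. The relative adjunction formula and the Fredholm index formula give
\begin{align}
\label{eqn:adj}
Q(C,C)&\ge c_\tau(C)-\chi(C)+\op{wr}(C),\\
\label{eqn:ind}
\op{ind}(C)&=2c_\tau(C)-\chi(C)-\sum_{\text{ends}}CZ_\tau.
\end{align}
Finally, put $\alpha_q=\lceil CZ_\tau(\gamma^q)/2\rceil$ and
$\beta_q=\lfloor CZ_\tau(\gamma^q)/2\rfloor$. A negative end at $\gamma^q$ has
writhe at least $(q-1)\alpha_q$. Two different ends at $\gamma^q$ and
$\gamma^{q'}$ have linking number at least $\min(q'\alpha_q,q\alpha_{q'})$ if
they are negative, and at most $\max(q'\beta_q,q\beta_{q'})$ if they are
positive. For these facts see \cite[\S4]{ir} or \cite[\S3 and Lem.\ 5.5]{bn}; the
underlying asymptotics are in \cite{siefring}.

By \eqref{eqn:CZ}, it follows that
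\begin{equation}
\label{eqn:pos}
0\le\#(C\cap C')\le Q(C,C'),
\end{equation}
and that the second inequality is strict if $\Lambda_-(C)$ and $\Lambda_-(C')$
share a factor $e_w$.

\subsection{The outside and the neck}

Fix a compatible almost complex structure on the outside which is generic on a
collar of $Y$ in $M\setminus X$, just beyond the region where it equals $J_Y$. By
the maximum principle, every irreducible curve with an end meets this collar. If
it is somewhere injective, it therefore has $\op{ind}\ge0$, see \cite{dragnev}.

\begin{lemma}
\label{lem:outside}
Let $C\not\subset D$ be an irreducible somewhere injective curve on the outside,
and write $\Lambda'=\Lambda_+(C)$ and $\Lambda=\Lambda_-(C)$. Then:
\begin{description}
\item{(a)} $\A(\Lambda)\le A_\Delta(\Lambda')$ and $Q(C,C)\ge0$.
\item{(b)} $I(\Lambda)\le I(\Lambda')$. If equality holds, then
$x(\Lambda)+y(\Lambda)\ge c(\Lambda')-1$, strictly so unless $\Lambda$ is
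elliptic.
\end{description}
\end{lemma}

\begin{proof}
The action inequality follows from Stokes' theorem and \eqref{eqn:toric}. If $C$
is closed, then $\Lambda=1\neq\Lambda'$, and the rest is clear. Otherwise, let
$C$ have genus $g$, with $n_e$ elliptic and $n_h$ hyperbolic ends, and let
$e=m(\Lambda)-h(\Lambda)$. We have $c_\tau=c(\Lambda')-x(\Lambda)-y(\Lambda)$ and
$\op{wr}(C)\ge e-n_e$. So \eqref{eqn:ind} and \eqref{eqn:adj} become
\begin{align*}
0\le\op{ind}(C)&=2g-2+n_h+2c_\tau,\\
Q(C,C)&\ge2g-2+n_h+c_\tau+e.
\end{align*}
Thus $2Q(C,C)\ge\op{ind}(C)+2g-2+n_h+2e\ge-1$, which proves (a). By
\eqref{eqn:pick},
\[
I(\Lambda')-I(\Lambda)=Q(C,C)+c_\tau-e\ge\op{ind}(C)\ge0.
\]
Equality forces $c_\tau=1-g-n_h/2$, which proves (b).
\end{proof}

\begin{lemma}
\label{lem:neck}
Every curve $C$ in the neck satisfies $\Lambda_-(C)\preceq\Lambda_+(C)$.
\end{lemma}

\begin{proof}
Since $\preceq$ is preserved under products, we may take $C$ to be irreducible,
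somewhere injective, and not a cylinder over a Reeb orbit. For $w\in W$ we have
\[
\sigma_{\Lambda_+(C)}(w)-\sigma_{\Lambda_-(C)}(w)=Q(C,\R\times e_w).
\]
By \eqref{eqn:pos} this is nonnegative, and it vanishes only if
$e(\Lambda_-(C),w)=0$.
\end{proof}

\subsection{The inside}

\begin{proposition}
\label{prop:inside}
Given $k\ge1$, there are $k$ points in $\op{int}(X)$, and compatible almost
complex structures $J_1,J_2,\ldots$ on $\C^2$ which equal $J_Y$ near and beyond
$Y$, with the following property. Let $\A(\Lambda)\le E$, and suppose that for
infinitely many $j$ there is a $J_j$-holomorphic curve $C_j$ through the points
with $\Lambda_+(C_j)=\Lambda$. Then there is a generator $\Gamma\preceq\Lambda$
such that $I(\Gamma)\ge2k$, with equality only if $\Gamma$ is elliptic.
\end{proposition}

\begin{proof}
Choose $a>0$ with $\{r\le e^{N+1}a\}\subset\op{int}(X)$. The formula
$z=\sqrt{a/\pi}\,\zeta/\sqrt{1+|\zeta|^2}$ identifies the ball $\{r<a\}$ with all
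of $\C^2$, and its symplectic form with a multiple of the Fubini-Study form. In
the coordinates $\zeta$, take the points given by Proposition~\ref{prop:poly}.

{\em Step 1.\/} We construct $J_j$ together with some holomorphic planes. The
closed disks
\[
R_j=\{t\in\C^* : |\log|t||\le j,\ |\arg(it)|\le\pi-1/j\}
\]
exhaust $\C\setminus i\R_{\ge0}$. For $w\in W$ and $t\in R_j$, consider the
$S^1_w$-invariant curve $\zeta_1^{w_2}=t\zeta_2^{w_1}$ in a ball
$|\zeta|\le\rho_j$, where $\rho_j\ge j$ is large. We extend it to a plane
$B_{w,t}$ asymptotic to $e_w$, by prescribing a path in the quotient by $S^1_w$.
The surface over a path is symplectic as long as $w\cdot\mu$ has positive
derivative along the path.

On the sphere $|\zeta|=\rho_j$, the curves with a given $w$ fill a rectangle in
the coordinates $(\kappa,\psi_w)\in(0,1)\times(-\pi,\pi)$. On this rectangle,
\[
\log|\zeta_1/\zeta_2|=\frac{w_1-w_2}{\max(w_1,w_2)}\log\rho_j+O(1).
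\]
So if $\rho_j$ is large enough, the $\kappa$-intervals of these rectangles are
disjoint and occur in the same order as the $\kappa_w$. While $\log r$ increases
by $N$, shrink each rectangle linearly toward $(\kappa_w,0)$ until it is very
small. The $\kappa$-intervals stay disjoint. Also
$w\cdot\mu=r(w_1\kappa+w_2(1-\kappa))$ has positive derivative, because
$|d\kappa/d\log r|\le1/N$. Next continue radially until just before $Y$, arriving
close to $e_w$.

From there, follow the vector field $-J_YV$, where $V$ generates $S^1_w$. This
gives $J_Y$-holomorphic half-cylinders. To see where they go, let
$g=\lambda(V)=w\cdot\mu$ on $Y$, and let $V_\xi$ be the component of $V$ in
$\xi$. Then
\[
-J_YV=g\,\partial_s-J_YV_\xi,\qquad
dg(-J_YV_\xi)=d\lambda(V_\xi,J_YV_\xi).
\]
Since $g$ has a Morse-Bott maximum along $e_w$, the half-cylinders converge
exponentially to $e_w$.

Smooth the corners of the paths by interpolating between their tangent vector
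fields, outside the ball $|\zeta|\le\rho_j$. Beyond this ball, the $B_{w,t}$ now
foliate disjoint tubes by symplectic surfaces. The compatible complex structures
preserving a given symplectic plane form a contractible space. We can therefore
choose $J_j$ to be standard on $|\zeta|\le\rho_j$, equal to $J_Y$ near and beyond
$Y$, and such that every $B_{w,t}$ is holomorphic.

{\em Step 2.\/} By Stokes' theorem, $C_j\cap X$ has area at most $E$. We apply
two theorems of Bishop \cite{bishop,chirka}. First, complex curves with
multiplicities and with locally bounded area have a subsequence converging to
another such curve, weakly and as sets. Second, a complex curve in $\C^2$ of
finite Fubini-Study area is algebraic. Thus, in the coordinates $\zeta$, a
subsequence of the $C_j$ converges to the divisor of a polynomial $f$ which
vanishes at our points. Put $\Gamma=\Lambda_f$. It is enough to prove that
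$\Gamma\preceq\Lambda$, for then $\Gamma$ is short by Lemma~\ref{lem:order}(a),
and Proposition~\ref{prop:poly} applies.

{\em Step 3.\/} Fix $w\in W$ and integers $\alpha,\beta$ with
$\alpha w_2-\beta w_1=1$. The curve $\zeta_1^{w_2}=t\zeta_2^{w_1}$ is
parametrized by $u\mapsto(t^\alpha u^{w_1},t^\beta u^{w_2})$. In these variables,
for some integer $l$,
\[
f=t^lf_w(t)\,u^{\sigma_\Gamma(w)}+\text{lower order terms in }u.
\]
Fix one of the disks $R=R_{j_0}$ whose interior contains all $e(\Gamma,w)$ roots
of $f_w$ off the ray $i\R_{>0}$. If $U$ is large, then for $t\in\partial R$ all
$\sigma_\Gamma(w)$ zeroes $u$ of $f$ have $|u|<U$, while for $u=U$ there are
$e(\Gamma,w)$ zeroes $t\in R$. Hence for large $j$, the curve $C_j$ avoids the
torus $\{t\in\partial R,\ |u|=U\}$, and its intersection number is
\begin{itemize}
\item $\sigma_\Gamma(w)$ with the disk $\{|u|\le U\}\subset B_{w,t}$, for each
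$t\in\partial R$;
\item $e(\Gamma,w)$ with the disk $\{t\in R,\ u=U\}$.
\end{itemize}
In particular, for $t\in\partial R$ the plane $B_{w,t}$ is not a component of
$C_j$. By \eqref{eqn:pos}, their total intersection number is at most
$\langle\Lambda,e_w\rangle=\sigma_\Lambda(w)$. So
$\sigma_\Gamma(w)\le\sigma_\Lambda(w)$.

Suppose that equality holds. Then the first bullet accounts for all
intersections of $C_j$ with these planes. Consider the tube
\[
T=\bigcup_{t\in R}\big(B_{w,t}\setminus\{|u|<U\}\big)
\simeq R\times S^1\times[0,\infty).
\]
The curve $C_j$ misses its wall $\partial R\times S^1\times[0,\infty)$. So by the
second bullet, $C_j$ has intersection number $e(\Gamma,w)$ with every meridian
disk of $T$. For $s$ large, $T\cap(\{s\}\times Y)$ is a solid torus close to
$e_w$, whose core goes once around $e_w$. Each end of $C_j$ meets $\{s\}\times Y$
in a loop, which is either contained in this solid torus or disjoint from it. In
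the first case the end is at a cover of $e_w$, and it contributes its covering
multiplicity to the intersection number. Therefore
$e(\Gamma,w)\le e(\Lambda,w)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Write $I(\Lambda')=2k$. If $k=0$ we take $n=0$, so assume that $k\ge1$.

{\em Step 1.\/} It suffices to prove the theorem, for each $\epsilon\in(0,1/2)$,
with the action inequality weakened to
\begin{equation}
\label{eqn:weak}
(1-\epsilon)A_\Omega(\Lambda_i)\le(1+\epsilon)A_{\Omega'}(\Lambda_i').
\end{equation}
Indeed, once trivial pairs are omitted, there are only finitely many possible
lists of pairs $(\Lambda_i,\Lambda_i')$, so one list works for arbitrarily small
$\epsilon$.

Choose $\Delta\subset(1+\epsilon)\Omega'$ as in \S\ref{sec:closed}, such that
$X_{\Omega'}\subset\op{int}(X_\Delta)$ and $W'$ contains the directions of
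$\Lambda'$. For instance, enlarge $\Omega'$ slightly so that its outer boundary
is smooth, strictly convex and perpendicular to the axes, and take the tangent
lines whose normals form a sufficiently fine Farey sequence. Let
$E=2A_{\Omega'}(\Lambda')$, and choose $N$, $X$, $J_Y$ and the structure on the
outside as in \S\ref{sec:levels}. The given embedding places $X$ in
$M\setminus D$.

{\em Step 2.\/} Take the points and the structures $J_j$ from
Proposition~\ref{prop:inside}. Fix $j$, use $J_j$ on $X$, and insert longer and
longer necks along $Y$. For each neck length, Proposition~\ref{prop:closed} gives
a current in the class $[\Lambda']$ through the points. Discard its components in
$D$. The remaining components are bounded in number and genus, and have total
area at most $A_\Delta(\Lambda')<E$.

By the compactness theorem of \cite{behwz}, a subsequence converges to a
holomorphic building. This has one level on the outside, finitely many in the
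neck, and one on the inside passing through the points. Consecutive levels have
matching ends, and the total homology class is preserved. By Stokes' theorem, the
integral of $\lambda$ over any slice of the curves in the neck is less than $E$.
So only the nondegenerate orbits in \eqref{eqn:CZ} are involved, and the ends of
each level form short generators.

Write the outside level as a current $C_1+\cdots+C_n$, plus components in $D$.
Here the $C_i\not\subset D$ are irreducible and somewhere injective, and are
repeated according to multiplicity. Put
\[
\Lambda_i=\Lambda_-(C_i),\qquad\Lambda_i'=\Lambda_+(C_i),\qquad
\Lambda=\prod_i\Lambda_i,\qquad\Lambda''=\prod_i\Lambda_i'.
\]
The class $[\Lambda']-[\Lambda'']$ is a nonnegative combination of the $D_w$. So
$\sigma_{\Lambda''}\le\sigma_{\Lambda'}$ on $W'$, and hence
$P(\Lambda'')\subset P(\Lambda')$.

Some generator describes the ends of the inside level for infinitely many $j$.
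Fix one such $j$. Proposition~\ref{prop:inside} and Lemma~\ref{lem:neck} give a
generator $\Gamma\preceq\Lambda$ such that $I(\Gamma)\ge2k$, with equality only
if $\Gamma$ is elliptic.

{\em Step 3.\/} By \eqref{eqn:quad},
\[
I(\Lambda'')-I(\Lambda)
=\sum_i\big(I(\Lambda_i')-I(\Lambda_i)\big)+2\sum_{i<l}Q(C_i,C_l).
\]
Every term on the right is nonnegative, by Lemma~\ref{lem:outside} and
\eqref{eqn:pos}. Together with Lemma~\ref{lem:order}(a), this gives
\[
2k\le I(\Gamma)\le I(\Lambda)\le I(\Lambda'')\le I(\Lambda')=2k.
\]
So equality holds throughout. It follows that $\Gamma$ is elliptic, that
$\Lambda''=\Lambda'$, and that
\begin{equation}
\label{eqn:equal}
I(\Lambda_i)=I(\Lambda_i'),\qquad
\langle\Lambda_i,\Lambda_l\rangle=\langle\Lambda_i',\Lambda_l'\rangle
\quad(i\neq l).
\end{equation}
Now (c) follows from \eqref{eqn:quad}. Assertion (a), in the form
\eqref{eqn:weak}, follows from Lemma~\ref{lem:outside} and \eqref{eqn:action}. If
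$\Lambda_i$ and $\Lambda_l$ share a factor $e_w$, then $C_i=C_l$ by the strict
case of \eqref{eqn:pos}, and this gives (b). If $\Lambda$ is elliptic, we are
done.

{\em Step 4.\/} Otherwise, let $\Lambda_0$ be the product of those $\Lambda_i$
which are not elliptic, and let $\Lambda_0'$ be the product of the corresponding
$\Lambda_i'$. Let $\Theta$ be the product of the elliptic $\Lambda_i$, so that
$\Lambda=\Lambda_0\Theta$. Merging pairs in this way preserves \eqref{eqn:weak}
and \eqref{eqn:equal}, and by Step 3, $\Lambda_0$ and $\Theta$ share no factor
$e_w$. Adding the strict inequalities of Lemma~\ref{lem:outside}(b) gives
\[
x(\Lambda_0)+y(\Lambda_0)\ge c(\Lambda_0').
\]

Apply Lemma~\ref{lem:order}(b) to $\Gamma\preceq\Lambda$. It shows that
$\Gamma=\Gamma_0\Theta$, where $\Gamma_0$ is elliptic, shares no factor with
$\Theta$, and has the same $x$ and $y$ as $\Lambda_0$. It also shows that
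$\sigma_{\Gamma_0}(w)=\sigma_{\Lambda_0}(w)$ whenever $e_w$ divides $\Theta$. So
$\langle\Gamma_0,\Lambda_i\rangle=\langle\Lambda_0,\Lambda_i\rangle$ for each
elliptic $\Lambda_i$. Since $I(\Gamma)=I(\Lambda)$, equation \eqref{eqn:quad}
then gives $I(\Gamma_0)=I(\Lambda_0)$. Finally, $P(\Gamma)\subset P(\Lambda)$
implies $A_\Omega(\Gamma)\le A_\Omega(\Lambda)$, that is,
$A_\Omega(\Gamma_0)\le A_\Omega(\Lambda_0)$.

Thus the pair $(\Gamma_0,\Lambda_0')$, together with the pairs
$(\Lambda_i,\Lambda_i')$ for which $\Lambda_i$ is elliptic, satisfies (a) in the
form \eqref{eqn:weak}, as well as (b) and (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bishop} E. Bishop, {\em Conditions for the analyticity of certain
sets\/}, Michigan Math. J. {\bf 11} (1964).

\bibitem{bourgeois} F. Bourgeois, {\em A Morse-Bott approach to contact
homology\/}, PhD thesis, Stanford University, 2002.

\bibitem{behwz} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and
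E. Zehnder, {\em Compactness results in symplectic field theory\/}, Geom. Topol.
{\bf 7} (2003).

\bibitem{cw} J. Chaidez and B. Wormleighton, {\em ECH embedding obstructions for
rational surfaces\/}, arXiv:2008.10125.

\bibitem{chirka} E. M. Chirka, {\em Complex analytic sets\/}, Kluwer, 1989.

\bibitem{choi} K. Choi, {\em Combinatorial embedded contact homology for toric
contact manifolds\/}, arXiv:1608.07988.

\bibitem{cn} K. Christianson and J. Nelson, {\em Symplectic embeddings of
four-dimensional polydisks into balls\/}, arXiv:1610.00566.

\bibitem{coyne} T. Coyne, {\em Obstructions in symplectic embedding problems for
four-dimensional convex toric domains\/}, arXiv:2610.07530.

\bibitem{dragnev} D. Dragnev, {\em Fredholm theory and transversality for
noncompact pseudoholomorphic maps in symplectizations\/}, Comm. Pure Appl. Math.
{\bf 57} (2004).

\bibitem{fulton} W. Fulton, {\em Introduction to toric varieties\/}, Princeton
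University Press, 1993.

\bibitem{gromov} M. Gromov, {\em Pseudo holomorphic curves in symplectic
manifolds\/}, Invent. Math. {\bf 82} (1985).

\bibitem{hl} R. Hind and S. Lisi, {\em Symplectic embeddings of polydisks\/},
Selecta Math. {\bf 21} (2015).

\bibitem{ir} M. Hutchings, {\em The embedded contact homology index
revisited\/}, in New perspectives and challenges in symplectic field theory, CRM
Proc. Lecture Notes {\bf 49}, AMS, 2009.

\bibitem{bn} M. Hutchings, {\em Lecture notes on embedded contact homology\/}, in
Contact and symplectic topology, Bolyai Soc. Math. Stud. {\bf 26}, Springer,
2014.

\bibitem{beyond} M. Hutchings, {\em Beyond ECH capacities\/}, Geom. Topol.
{\bf 20} (2016), arXiv:1409.1352.

\bibitem{alt} M. Hutchings, {\em An elementary alternative to ECH capacities\/},
Proc. Natl. Acad. Sci. USA {\bf 119} (2022), arXiv:2201.03143.

\bibitem{t3} M. Hutchings and M. Sullivan, {\em Rounding corners of polygons and
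the embedded contact homology of $T^3$\/}, Geom. Topol. {\bf 10} (2006).

\bibitem{cc2} M. Hutchings and C. H. Taubes, {\em Proof of the Arnold chord
conjecture in three dimensions, II\/}, Geom. Topol. {\bf 17} (2013).

\bibitem{mik} G. Mikhalkin, {\em Enumerative tropical algebraic geometry in
$\R^2$\/}, J. Amer. Math. Soc. {\bf 18} (2005).

\bibitem{mst} M. Miranda, P. A. S. Salom\~ao and J. Trejos, {\em Obstructions to
symplectic embeddings between toric domains\/}, arXiv:2608.27905.

\bibitem{siefring} R. Siefring, {\em Relative asymptotic behavior of
pseudoholomorphic half-cylinders\/}, Comm. Pure Appl. Math. {\bf 61} (2008).

\bibitem{taubes} C. H. Taubes, {\em The structure of pseudo-holomorphic
subvarieties for a degenerate almost complex structure and symplectic form on
$S^1\times B^3$\/}, Geom. Topol. {\bf 2} (1998).

\end{thebibliography}

\end{document}
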